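\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\Res}{\mathrm{R}(\RR)}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\strip}{\mathit{strip}}

\title{From GTC to \textsc{Reset} without Automata:\\
A Short Proof of the Leigh--Wehr Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cyclic derivation can be certified globally, by finding a progressing trace on
each infinite branch, or locally, by annotating its sequents so that each cycle
contains a suitable reset. Leigh and Wehr proved the two methods equivalent for
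every trace condition given by an activation algebra. Their proof passes through
B\"uchi and Rabin automata and relies on the memoryless determinacy of Rabin games.

In this article we give a short, direct proof of their theorem. It concerns the
same reset system and includes the assertion that the reset proof is an unfolding
of the given proof. It uses no automata, games or auxiliary proof systems, and no
outside result other than K\"onig's lemma.
\end{abstract}

\tableofcontents

\section{Introduction}

A cyclic derivation is a finite tree in which some leaves point back to earlier
nodes. Such circular reasoning must be restricted if it is to be sound. The usual
restriction is the \emph{global trace condition} (GTC), which asks for an
infinitely progressing trace along every infinite branch. \emph{Reset proofs},
introduced for the modal $\mu$-calculus by Jungteerapanich~\cite{Jun} and
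Stirling~\cite{Sti}, record progress in annotations instead. They can be checked
one cycle at a time.

Leigh and Wehr~\cite{LW} showed that the passage from one to the other does not
depend on the logic. To each system $\RR$ whose GTC is given by an activation
algebra they associate a reset system $\Res$, annotated with \emph{Safra boards}.
Their main theorem has two parts. Erasing the annotations of an $\Res$-proof yields
an $\RR$-proof (\emph{soundness}), and every $\RR$-proof has an unfolding that can
be annotated to give an $\Res$-proof (\emph{completeness}). For soundness they
analyse the connected families of cycles of a proof and build a run of a B\"uchi
automaton. For completeness they determinise that automaton, pass to a tree
automaton, obtain a regular run from the determinacy of Rabin games, and translate
this run into $\Res$ through a third proof system.

In this article we prove both parts by looking at a single stack of chips as it
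travels across the boards. For soundness, a stack that is shortened infinitely
often must also grow infinitely often. For completeness, we follow the best stack
along a progressing trace and ask which chips eventually stay in it. If none of
these were reset infinitely often, then the oldest of its other chips would
eventually stay as well, which is absurd. This argument, a condensed form of
Safra's~\cite{Saf}, does not depend on the order in which the board is maintained.
It therefore applies to any loop of the annotated derivation, and each branch can
be closed at its first repetition.

\section{Outline of the article}

Section~\ref{sec:prelim} recalls cyclic proofs and the trace condition.
Section~\ref{sec:boards} defines Safra boards and proves three lemmas about their
runs, of which Lemma~\ref{lem:settle} is the central one. Section~\ref{sec:reset}
defines $\Res$ and derives soundness (Theorem~\ref{thm:sound}) and completeness
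(Theorem~\ref{thm:complete}). Section~\ref{sec:concl} compares the proof with
earlier ones and credits the ideas that it borrows. We take the definitions
from~\cite{LW}, but none of its results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclic Proof Systems}

A \emph{derivation system} $\RR$ has a set of sequents and a set of rules, each
with a conclusion and a finite list of premises.

\begin{definition}
A \emph{preproof} is a finite tree labelled by sequents in which every node either
carries a rule, whose conclusion labels the node and whose premises label its
children, or is a \emph{bud}. A bud $t$ is a leaf equipped with a \emph{companion}
$\beta(t)$, a proper ancestor labelled by the same sequent. The \emph{cycle} of $t$
is the path from $\beta(t)$ to $t$. A \emph{branch} is an infinite walk from the
root made of \emph{steps}, from a node to a child, and \emph{jumps}, from a bud to
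its companion.
\end{definition}

We write $s<t$ if $s$ is a proper ancestor of $t$. Preproofs with open assumptions
will not be needed.

An \emph{unfolding} of a preproof $\Pi$ is obtained as follows. Finitely many
times, replace a copy of a bud $t$ by a fresh copy of the subtree of $\Pi$ at
$\beta(t)$. Then link each remaining copy of a bud $t$ to an ancestor that is a
copy of $\beta(t)$. (See Remark~\ref{rem:unfold}.)

\subsection{Trace Categories}

An \emph{activation algebra} $\Aa$ is a finite join-semilattice with least element
$0$ and a distinguished element $\alpha\neq0$. The objects of its trace
category~\cite{AW,LW} are the finite sets, and a \emph{morphism}
$\tau\colon X\to Y$ is a subset of $X\times\Aa\times Y$. We state the trace
condition with the composition of morphisms spelled out.

\begin{definition}\label{def:tc}
A sequence of morphisms $(\tau_k\colon X_k\to X_{k+1})_{k\in\omega}$ satisfies the
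\emph{trace condition} if there are indices $k_0<k_1<\cdots$ and triples
$(x_k,c_k,x_{k+1})\in\tau_k$, for $k\geq k_0$, such that on each \emph{block}
$k_i\leq k<k_{i+1}$ the labels $c_k$ have join $\alpha$.
\end{definition}

A \emph{trace interpretation} of $\RR$ assigns to each sequent $\Gamma$ a finite
set $\iota(\Gamma)$, and to each rule $r$ with conclusion $\Gamma$ and premises
$\Delta_1,\dots,\Delta_m$ morphisms $r_i\colon\iota(\Gamma)\to\iota(\Delta_i)$. Each
step of a branch thus has a morphism, and the sequence of these is the \emph{word}
of the branch. (In~\cite{LW} jumps contribute identity morphisms, which have no
effect on the trace condition.) An \emph{$\RR$-proof} is a preproof in which the
word of every branch satisfies the trace condition. From now on $\Aa$, $\RR$ and
$\iota$ are arbitrary but fixed.

\section{Safra Boards}\label{sec:boards}

Fix a countably infinite set of \emph{chips}.

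\begin{definition}
A \emph{board} on a finite set $X$ consists of a finite sequence $\Theta$ of
distinct chips, the \emph{control}, and a set of \emph{stacks} on each
\emph{square} $(x,a)\in X\times\Aa$. A stack is a subset of $\Theta$, and every
chip of $\Theta$ must lie in some stack.

A chip is \emph{older} than those that follow it in $\Theta$. The \emph{top} of a
non-empty stack is its youngest chip, and a chip of $\Theta$ is \emph{covered} if
it is the top of no stack. A square is \emph{occupied} if it holds a stack,
possibly the empty one. A stack $S$ is \emph{better} than $S'$, written
$S\prec S'$, if the oldest chip in which they differ lies in $S$. This is a
lexicographic, hence linear, order.
\end{definition}

\begin{definition}
There are four kinds of \emph{transition} between boards. The first three are
called \emph{structural}.
\begin{itemize}
\item A \emph{weakening} discards some stacks. The \emph{thinning} is the
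  weakening that keeps just the best stack on each occupied square.
\item A \emph{population} adds the empty stack to some squares of the form $(x,0)$.
\item A \emph{reset} of a covered chip $\gamma$ removes, from each stack containing
  $\gamma$, all chips younger than $\gamma$.
\item A \emph{$\tau$-transition}, for $\tau\colon X\to Y$, produces a board on $Y$
  with the following stacks. For each $(x,c,y)\in\tau$ and each stack $S$ on a
  square $(x,a)$, it has
  \[
    S\text{ on }(y,a\vee c)\quad\text{if }a\vee c\neq\alpha,
    \qquad\qquad
    S\cup\{\gamma_y\}\text{ on }(y,0)\quad\text{if }a\vee c=\alpha.
  \]
  The \emph{new} chips $\gamma_y$ are distinct and lie outside the old control.
  They are appended to the control in any order.
\end{itemize}
In each case, chips that lie in no stack of the resulting board are deleted from
the control.
\end{definition}

Transitions carry stacks along \emph{moves}. A $\tau$-transition has one move for
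each $(x,c,y)\in\tau$ and $a\in\Aa$. It leads from $(x,a)$ to $(y,a\vee c)$ if
$a\vee c\neq\alpha$. Otherwise it leads to $(y,0)$ and is called
\emph{activating}. A structural transition has one non-activating move from each
square to itself. If $S$ is a stack on the source of a move, let $S^+$ be what
becomes of it: $S\cup\{\gamma_y\}$ for an activating move, its truncation for a
reset of one of its chips, and $S$ in all other cases. Three facts can be read off
the definition.
\begin{itemize}
\item[(F1)] $S^+$ lies on the target of the move, unless $S$ is discarded by a
  weakening.
\item[(F2)] Every non-empty stack after a transition is $S^+$ for some move into
  its square and some stack $S$ on the source of that move.
\item[(F3)] If a chip is in the control before and after a transition, then the
  chips older than it afterwards form a subsequence of those older than it before.
\end{itemize}

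\begin{definition}
A \emph{run} is an infinite sequence of transitions $B_0\to B_1\to\cdots$. Its
\emph{word} lists the morphisms of its $\tau$-transitions. A run is
\emph{accepting} if some chip lies in all but finitely many of its controls and is
reset infinitely often.

A \emph{thread} chooses a move of each transition from some point on, each move
starting where the previous one ends. It is \emph{progressing} if infinitely many
of its moves are activating.
\end{definition}

The first lemma is the only place where the algebra $\Aa$ matters.

\begin{lemma}\label{lem:thread}
A run has a progressing thread if and only if its word is infinite and satisfies
the trace condition. In that case it has a progressing thread that starts on a
square $(x,0)$ immediately before a $\tau$-transition.
\end{lemma}

\begin{proof}
After an activating move, the second coordinate of a thread is $0$. It then
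accumulates the join of the labels until that join is $\alpha$, which is the next
activating move. So cutting a progressing thread after each activating move gives
the triples and blocks of Definition~\ref{def:tc}.

Conversely, given such triples and blocks, start on $(x_{k_0},0)$ and follow the
triples. All labels are at most $\alpha$, and hence so is the second coordinate of
the thread. If some block had no activating move, this coordinate would equal
$\alpha$ at the end of the block. But no move of a $\tau$-transition ends on a
square $(y,\alpha)$.
\end{proof}

\begin{lemma}\label{lem:grow}
Every accepting run has a progressing thread.
\end{lemma}

\begin{proof}
Let $\gamma$ be reset infinitely often and lie in the control of $B_n$ for all
$n\geq N$. For each such $n$, the stacks of $B_n$ containing $\gamma$, taken with
their squares, form a finite non-empty set. By (F2), and because $\gamma$ is not
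new, each member of the set for $n+1$ comes from a member of the set for $n$.
K\"onig's lemma gives a thread with stacks $S_n\ni\gamma$ on its squares such that
$S_{n+1}=S_n^+$. Every reset of $\gamma$ shortens $S_n$, since $\gamma$ is then
covered. So $S_n$ must also grow infinitely often, and only activating moves make
it grow.
\end{proof}

The converse holds as long as no best stack is thrown away.

\begin{lemma}\label{lem:settle}
Suppose that a run uses finitely many chips and that all its weakenings are
thinnings. If it has a progressing thread starting on an occupied square, then it
is accepting.
\end{lemma}

\begin{proof}
Let $S_n$ be the best stack on the square that the thread visits in $B_n$.
Thinnings keep best stacks, so by (F1) the stack $S_n^+$ lies on the next square.
Thus $S_{n+1}$ exists as well, and $S_{n+1}\preceq S_n^+$.

Call a chip \emph{settled} if it lies in $S_n$ for all but finitely many $n$. It
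suffices to show that some settled chip is reset infinitely often. Suppose not.
There are finitely many chips, so we may consider only $n$ so large that $S_n$
contains every settled chip and no settled chip is reset any more. Then:
\begin{itemize}
\item[$(*)$] If $S_n^+$ contains an unsettled chip $\gamma$, then $S_{n+1}$
  contains an unsettled chip at least as old as $\gamma$.
\end{itemize}
Indeed, if $\gamma\notin S_{n+1}$, then $S_{n+1}\prec S_n^+$ provides a chip
$\delta\in S_{n+1}\setminus S_n^+$ older than $\gamma$. A move changes a stack only
at its upper end, so $S_n^+$ retains every chip of $S_n$ older than $\gamma$. Hence
$\delta\notin S_n$, and $\delta$ is unsettled.

At an activating move, the new chip of $S_n^+$ is not in $S_n$ and so is unsettled.
By $(*)$, some $S_n$ therefore contains an unsettled chip. Whenever $S_n$ does, let
$\eta_n$ be the oldest one. It lies in $S_n^+$, because removing it would take a
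reset of an older chip of $S_n$, and those are settled. By $(*)$, $\eta_{n+1}$
exists and is either $\eta_n$ or older. By (F3), the position of $\eta_n$ in the
control never increases, and it decreases whenever $\eta_n$ changes. So $\eta_n$ is
eventually constant. But then it is settled, a contradiction.
\end{proof}

\section{Reset Proof Systems}\label{sec:reset}

\begin{definition}
The sequents of the \emph{reset system} $\Res$ are the pairs $\Gamma;B$ of an
$\RR$-sequent $\Gamma$ and a board $B$ on $\iota(\Gamma)$. Its rules are
\[
  \frac{\Gamma;B'}{\Gamma;B}
  \qquad\text{and}\qquad
  \frac{\Delta_1;B_1\quad\cdots\quad\Delta_m;B_m}{\Gamma;B}\;r.
\]
On the left, $B\to B'$ is any structural transition. On the right, $r$ is a rule of
$\RR$ with conclusion $\Gamma$ and premises $\Delta_i$, and each $B\to B_i$ is an
$r_i$-transition.

An \emph{invariant} of a bud is a non-empty common prefix of all controls on its
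cycle whose last chip is reset on that cycle. An \emph{$\Res$-proof} is a preproof
in which every bud has an invariant.
\end{definition}

Jumps do not change the board, so the steps of a branch of an $\Res$-preproof form
a run. The translation $\strip$ erases the boards and identifies the premise of
each structural rule with its conclusion.

\subsection{Soundness}

\begin{lemma}\label{lem:branch}
The run of every branch of an $\Res$-proof is accepting.
\end{lemma}

\begin{proof}
Call a bud or a step \emph{recurrent} if the branch passes it infinitely often. The
subtree at a node $v\neq\text{root}$ can be entered only by the step into $v$. It
can be left only by a jump from a bud $t$ with $\beta(t)<v\leq t$, that is, a bud
whose cycle contains that step. The branch enters the subtree infinitely often if
and only if it leaves it infinitely often. Hence the recurrent steps are exactly
the steps on the cycles of recurrent buds.

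Among the invariants of recurrent buds choose a shortest one, $\theta$. No
recurrent step changes the first $|\theta|$ chips of the control, so these chips
are eventually constant along the branch. The steps of the cycle belonging to
$\theta$ are recurrent. So these chips form $\theta$, and the last of them is reset
infinitely often.
\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Pi$ is an $\Res$-proof of $\Gamma;B$, then $\strip(\Pi)$ is an $\RR$-proof of
$\Gamma$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:branch}, \ref{lem:grow} and~\ref{lem:thread}, the run of every
branch of $\Pi$ has an infinite word satisfying the trace condition. Taking a
branch that repeats one cycle forever, we see that every cycle contains a rule of
$\RR$. So no bud is identified with its companion, and $\strip(\Pi)$ is a preproof.
Each of its branches arises from a branch of $\Pi$ by contracting the structural
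steps, and has the same word.
\end{proof}

\subsection{Completeness}

To \emph{tidy} a board on $X$, populate every square $(x,0)$, thin, and then reset
covered chips, in any order, until none is left. This terminates because each reset
shortens a stack. On the resulting board every square $(x,0)$ is occupied, no
square holds two stacks, and every chip is the top of a stack. In particular, its
control has at most $|X|\cdot|\Aa|$ chips.

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Pi$ be an $\RR$-proof of $\Gamma$ and let $B_0$ be any board on
$\iota(\Gamma)$, for instance the board without stacks. Then there is an
$\Res$-proof $\Pi'$ of $\Gamma;B_0$ such that $\strip(\Pi')$ is an unfolding of
$\Pi$.
\end{theorem}

\begin{proof}
Let $K$ bound $|\iota(\Delta)|$ for the sequents $\Delta$ of $\Pi$. Fix a finite
supply of at least $K(|\Aa|+1)$ chips that includes those of $B_0$. We build $\Pi'$
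from the root, starting with a copy of the root of $\Pi$ with board $B_0$. On
reaching a copy of a node $s$ with board $B$, proceed as follows.
\begin{enumerate}
\item If $s$ is a bud and some ancestor is a copy of $\beta(s)$ that was reached
  with the same board $B$, stop and make that ancestor the companion.
\item If $s$ is a bud and there is no such ancestor, regard the node as a copy of
  $\beta(s)$ and continue with~3.
\item Tidy $B$ by structural rules. Then apply the rule that $\Pi$ has at the
  copied node, taking new chips from the supply. The premises are copies of the
  children of that node.
\end{enumerate}
The supply suffices, since tidying leaves at most $K|\Aa|$ chips in use and each
premise needs at most $K$ new ones. There are finitely many pairs $(\beta(s),B)$,
and case~2 occurs at most once for each pair on a path from the root. Between two
such occurrences the path follows the finite tree of $\Pi$. So $\Pi'$ is finite,
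and by construction $\strip(\Pi')$ is an unfolding of $\Pi$.

Let $t$ be a bud of $\Pi'$, and consider the branch that goes to $t$ and then
repeats its cycle forever. Its run has the same word as a branch of $\Pi$, and this
word satisfies the trace condition. Lemma~\ref{lem:thread} gives a progressing
thread starting on a square $(x,0)$ of a freshly tidied board, so on an occupied
square. By Lemma~\ref{lem:settle}, some chip $\gamma$ lies in every control on the
cycle and is reset on it. By (F3), the sequence of chips older than $\gamma$ can
only shrink along the cycle. It is the same at both ends, so it is constant. This
sequence followed by $\gamma$ is an invariant of $t$.
\end{proof}

\begin{example}
Let $\Aa=\{0,1\}$ and let $\Pi$ be a loop through a single rule with morphism
$\{(x,1,x)\}$. Start without stacks and always choose the first available chip of
$a,b,\dots$. The successive copies of the bud are reached with the stacks $\{a\}$,
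$\{a,b\}$ and $\{a,b\}$ on $(x,0)$. The third copy is linked to the second. Tidying
the second resets $a$, and $a$ is the invariant.
\end{example}

\begin{remark}\label{rem:unfold}
Our notion of unfolding is the one delivered by the construction in~\cite{LW}. The
one-step formula printed in Section~5.2 of its arXiv version has to be read in this
sense. Taken literally, it assigns a companion to only one of the copied buds, and
lets a cycle only keep or double its length. That would be too restrictive.
Consider a loop through a single rule with morphism
$\{(i,1,i+1)\mid i\in\mathbb{Z}/3\}$, and start without stacks. Each chip then lies
on squares $(i,a)$ for just one $i$, and this $i$ advances at each use of the rule.
So on a cycle with an invariant, the number of uses of the rule is divisible by
three.
\end{remark}

\begin{remark}
The applications in~\cite[Section~6]{LW} use completeness for a `search system'.
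Each of its rules resets the covered chips, fills the unoccupied squares $(x,0)$,
performs a $\tau$-transition and thins, all within a finite supply of chips.
Lemma~\ref{lem:settle} applies to such runs too. Using these rules in case~3 thus
gives a preproof in which, on every branch, some chip eventually stays in the
control and is covered infinitely often. This is the soundness condition of the
search system.
\end{remark}

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:sound} and~\ref{thm:complete} together are the main theorem
of~\cite{LW}, for all activation algebras and with the rules of $\Res$ unchanged.

\paragraph{Discussion}
The proof is shorter in three places.

First, the passage from infinite runs to a finite proof is the last paragraph of
the proof of Theorem~\ref{thm:complete}. Every loop has an invariant, so no choice
among loops has to be made. This removes the Rabin word and tree automata,
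determinacy, and the translation from the search system.

Second, Lemma~\ref{lem:settle} needs only that one position in the control cannot
decrease forever. The argument in~\cite[Section~4]{LW} fixes a greedy schedule,
determines the eventual lower bound $k$ on the height of a stack, and stabilises
its first $k$ chips by a descent in $\omega^k$. The classical argument descends
through the levels of a Safra tree. Here there are no heights or levels, and we
never need to know that the stacks form a tree.

Third, Lemma~\ref{lem:branch} compares invariants by length alone. This replaces
the classification of connected families of cycles, and the induction over them,
in~\cite[Section~5.1]{LW}. Lemma~\ref{lem:grow} then reads off progress from the
size of one stack, with no B\"uchi automaton in between.

\paragraph{Related work}
Boards, their transitions and the theorem itself are due to Leigh and
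Wehr~\cite{LW}, who build on Safra's construction~\cite{Saf} in Kozen's
presentation~\cite{Koz}. The use of K\"onig's lemma in Lemma~\ref{lem:grow} is
Safra's. So is the idea behind Lemma~\ref{lem:settle}. In terms of Safra trees, the
settled chips describe the deepest node in which an accepting run eventually stays,
and $(*)$ reflects that a run can pass only to an older sibling. Measuring a chip
by its position in the control follows Piterman~\cite{Pit}. Closing branches at
repeated annotated sequents goes back to~\cite{Jun,Sti}; see~\cite{Zen} for a
recent use of first repetitions. The choice of a least invariant also underlies the
soundness proof in~\cite{LW}. Our contribution is the form of these arguments in
which they apply directly to $\Res$ and suffice for the whole theorem.

The closest later work is that of Grotenhuis and Otten~\cite{GO}, which builds on
Wehr's thesis~\cite{Weh}. They also annotate an infinite derivation with stacks of
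names and close cycles at repeated annotations. They work with size-change graphs,
which correspond to $\Aa=\{0,1\}$, and use more elaborate annotations of their own,
designed for a translation into proofs by induction. Curzi and Melgaard~\cite{CM}
obtain reset proofs for arithmetic with fixed points, and Dekker et
al.~\cite{DKMV} derive annotated systems for the $\mu$-calculus from a different
determinisation. Our detailed comparison is with~\cite{LW}. The comparison with
these later works rests on their stated results and methods, and not on a
line-by-line reading of their proofs.

\paragraph{Future work}
The translation in~\cite{GO} needs a stronger criterion of progress than the
invariants used here. It would be useful to know whether Lemma~\ref{lem:settle} can
be adapted to supply it.

\end{document}
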